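\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Lip}{\mathrm{Lip}_p}

\begin{document}

\title[Poisson equation and fast switching: short proofs]
{Short Proofs for the Poisson Equation and Multi-Scale SDEs with State-Dependent Switching}
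\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun and Xie proved regularity estimates for the Poisson equation of a Markov chain depending on a parameter. They deduced that a diffusion with fast state-dependent switching converges strongly, with order $1/2$, to the solution of its averaged equation. We give short self-contained proofs of both theorems. The first follows by inverting a rank-one perturbation of the generator. The second follows from one fluctuation estimate, proved by summation by parts without differentiating any coefficient. The same estimate gives the weak averaging principle in path space and, after conditioning on the Brownian motion, the central limit theorem with its optimal rate. We need no summability condition on the jump rates, and the rate in the central limit theorem requires one derivative less than before.
\end{abstract}

\subjclass[2020]{Primary 60H10; Secondary 60J27, 60F17}
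\keywords{Poisson equation; State-dependent switching; Averaging principle; Central limit theorem; Rate of convergence}

\maketitle
\tableofcontents

\section{Introduction}

A switching diffusion consists of a position in $\RR^n$ and a regime in a countable set $\St$. The regime selects the equation that the position obeys, and the position sets the rates at which the regime changes. When the changes are fast, the model is
\begin{equation}\label{system}
\begin{cases}
dX^\eps_t=b(X^\eps_t,\alpha^\eps_t)\,dt+\sigma(X^\eps_t,\alpha^\eps_t)\,dW_t,\\
\alpha^\eps\text{ jumps from $i$ to $j\ne i$ at rate }\eps^{-1}q_{ij}(X^\eps_t),\\
(X^\eps_0,\alpha^\eps_0)=(x,i_0)\in\RR^n\times\St .
\end{cases}
\end{equation}
Here $W$ is a Brownian motion in $\RR^d$, $\eps\in(0,1]$, and $Q(x)=(q_{ij}(x))$ generates an ergodic chain with invariant law $\mu^x$. As $\eps\to0$, the position approaches a diffusion $\bar X$ whose generator is obtained by averaging against $\mu^x$.

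For $\sigma=0$ and finitely many regimes, the limit was found by Faggionato, Gabrielli and Ribezzi Crivellari \cite{FGR}, and the fluctuations by Pakdaman, Thieullen and Wainrib \cite{PTW}. Mao and Shao \cite{MS} treated infinitely many regimes. The optimal rates for \eqref{system} are due to Sun and Xie \cite{SX}, who adapted the Poisson equation method of Pardoux and Veretennikov \cite{PV}. Their principal results are the theorem on the Poisson equation \cite[Theorem 2.2]{SX} and the strong rate \cite[Theorem 2.3]{SX}. Recent numerical work \cite{SYZ} relies on both.

Our purpose is to simplify the proofs of these two theorems. The new proofs occupy Sections \ref{sec:poisson}, \ref{sec:fluct} and \ref{sec:strong}. The method also gives \cite[Theorems 2.4, 2.6 and 2.7]{SX}. We do not reprove the weak rate of order one \cite[Theorem 2.5]{SX}, since its deduction from the Poisson equation in \cite[Section 4.3]{SX} is already short.

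\medskip\noindent\textbf{Poisson equation:}
In \cite{SX}, the solution of $-Q(x)\Phi=F$ is differentiated under a time integral. This takes four estimates on derivatives of the semigroup, a time shift and a coupling. We instead invert $A-Q(x)$, where $A$ is a rank-one matrix \emph{that does not depend on $x$}. Both $\mu^x$ and the solution operator are polynomials in $A$ and the inverse $R(x)$, so all derivative bounds follow from $\partial R=R(\partial Q)R$. For finite chains, such inverses appear in Kemeny \cite{Ke} and Hunter \cite{Hu}. Related perturbation formulas are due to Schweitzer \cite{Sc} and, for countable chains in continuous time, to Leder, Heidergott and Hordijk \cite{LHH}.

\medskip\noindent\textbf{Averaging principle:}
Under the hypotheses for the strong rate, $\Phi$ is only locally Lipschitz. The proof in \cite{SX} therefore mollifies $\Phi$, applies It\^o's formula with jumps to its product with the error, uses Kunita's inequality, and optimizes the mollification. None of these steps occurs here. We hold $\Phi(X^\eps_t,\cdot)$ fixed on time intervals of length about $\eps$ and sum by parts. This bounds the integrated fluctuation of the drift. Subtracting that integral from $X^\eps$ leaves an ordinary Gronwall estimate.

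Freezing the solution of the Poisson equation is not a new device. It combines Khasminskii's discretization \cite{Kh} with a decomposition familiar in stochastic approximation \cite{BMP}. The closest earlier work is by He, Mao, Sun and Xie \cite{HMSX}, who use it for a fast diffusion coupled to an equation with fractional noise, again after differentiating the semigroup. Our Proposition \ref{prop:fluct} is the counterpart for jump chains of their Lemma 5.1. Our version assumes no differentiability, includes the supremum in time, and lets the integrand depend on the whole path of $W$.

\medskip\noindent\textbf{Central limit theorem:}
The last of these features shortens the study of $(X^\eps-\bar X)/\sqrt\eps$. In \cite{SX} the limit is identified by a martingale problem, and the rate is proved separately from a Kolmogorov equation on $\RR^{2n}$; see \cite{RX} for fast diffusions. The limit, however, is Gaussian given $W$, a structure well known from stable convergence \cite{Ja}. We apply Lindeberg's replacement argument \cite{Li} conditionally on $W$ and obtain both statements from one computation.

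\medskip\noindent\textbf{Structure of the paper:}
Section \ref{sec:main} contains the hypotheses, the theorems and an example. Sections \ref{sec:poisson}, \ref{sec:avg} and \ref{sec:clt} treat the three topics above in turn. Constants $C$ and $m$ may change from line to line and never depend on $\eps$, $x$ or $i_0$.

\section{Assumptions and main results}\label{sec:main}

\subsection{Notations}
The set $\St$ is $\{1,\dots,m_0\}$ or $\{1,2,\dots\}$. Let $\MM$ be the Banach algebra of matrices $G=(G_{ij})_{i,j\in\St}$ with $\|G\|_\ell:=\sup_i\sum_j|G_{ij}|<\infty$. It acts on bounded scalar or vector functions on $\St$, and $\|Gf\|_\infty\le\|G\|_\ell\|f\|_\infty$. We write $\mu f=\sum_i\mu_if(i)$ and abbreviate $f(x,\cdot)$ to $f(x)$.

Maps into $\MM$ are differentiated in the norm $\|\cdot\|_\ell$. A function $f$ on $\RR^n\times\St$ is of class $C^k$ if each $f(\cdot,i)$ is $C^k$ and $\|\partial_x^jf(x)\|_\infty$ is locally bounded for $0\le j\le k$. Local boundedness is automatic for finite $\St$. For infinite $\St$ it is how we read the finiteness required in \cite{SX}, because pointwise finiteness does not suffice (Example \ref{ex}). We write $C^k_p$ when the derivatives of orders $0,\dots,k$ grow at most polynomially.

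A map $f$ from $\RR^n$ to a normed space belongs to $\Lip$ if $\|f(x)-f(y)\|\le C(1+|x|+|y|)^m|x-y|$ for some $C,m$. This class is closed under sums and products.

\subsection{Assumptions}
The following conditions are taken from \cite{SX}.

\medskip\noindent\textbf{A1.}
The map $x\mapsto b(x)$ belongs to $\Lip$, and $x\mapsto\sigma(x)$ is Lipschitz, both as maps into the bounded functions on $\St$. Moreover,
\begin{equation}\label{mono}
\langle b(x,i)-b(y,j),x-y\rangle\le C|x-y|^2+C|x-y|1_{\{i\ne j\}},\qquad x,y\in\RR^n,\ i,j\in\St.
\end{equation}

\noindent\textbf{A2.}
The map $Q:\RR^n\to\MM$ is measurable. Each $Q(x)$ has nonnegative off-diagonal entries, zero row sums, and a unique invariant probability $\mu^x$, which has positive entries. Let $P^x_t=e^{tQ(x)}$, and let $\Pi(x)$ be the matrix whose rows all equal $\mu^x$. For some $\lambda>0$,
\begin{equation}\label{erg}
\|P^x_t-\Pi(x)\|_\ell=\sup_{i\in\St}\|p^x_{i\cdot}(t)-\mu^x\|_{\rm var}\le Ce^{-\lambda t},\qquad x\in\RR^n,\ t>0.
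\end{equation}

\noindent\textbf{A3.} $\|Q(x)-Q(y)\|_\ell\le C|x-y|$ for all $x,y\in\RR^n$.

\medskip\noindent$\mathbf{H_2}$\textbf{.} The coefficients $b$, $\sigma$ and $Q$ are of class $C^2_p$.

\begin{remark}
In \cite{SX}, condition A3 also requires $\sum_i|q_{ii}(x)|\le C(1+|x|^m)$. We do not use this. In fact, together with \eqref{erg} it forces $\St$ to be finite. Otherwise $p^x_{ii}(t)\ge e^{q_{ii}(x)t}\to1$ and $\mu^x_i\to0$ as $i\to\infty$, so the left side of \eqref{erg} is at least $1$ for every $t$.
\end{remark}

As usual, \eqref{system} is driven by $W$ and an independent Poisson random measure $N$ on $\RR_+^2$ with Lebesgue intensity. For each $(y,i)$, lay consecutive intervals $\Delta_{ij}(y)$, $j\ne i$, of lengths $q_{ij}(y)/\eps$ in $\RR_+$, starting from $0$. The regime jumps from $i$ to $j$ at time $t$ when $N$ has an atom in $\{t\}\times\Delta_{ij}(X^\eps_t)$. The proofs apply equally to the placement of the intervals used in \cite{SX}. While $X^\eps$ stays in a ball, only finitely many atoms matter in bounded time. The solution is therefore constructed uniquely from one atom to the next, and Lemma \ref{lem:gronwall}, applied up to the exit times, excludes explosion.

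\subsection{Main results}

\subsubsection{Poisson equation}
Let $\alpha^{x,i}$ be the chain with generator $Q(x)$ started at $i$.

\begin{theorem}\label{thm:poisson}
Assume A2. Let $F:\RR^n\times\St\to\RR^n$ satisfy $\|F(x)\|_\infty<\infty$ and $\mu^xF(x)=0$ for all $x$. Then
\begin{equation}\label{Phi}
\Phi(x,i):=\int_0^\infty\EE F(x,\alpha^{x,i}_t)\,dt
\end{equation}
solves $-Q(x)\Phi(x)=F(x)$, and $\|\Phi(x)\|_\infty\le C\|F(x)\|_\infty$. If $Q$ and $F$ are $C^1$, then so is $\Phi$, and at every $x$,
\begin{equation}\label{E2}
\|\partial_x\Phi\|_\infty\le C\big[\|F\|_\infty\|\nabla Q\|_\ell+\|\partial_xF\|_\infty\big].
\end{equation}
If $Q$ and $F$ are $C^2$, then so is $\Phi$, and at every $x$,
\begin{equation}\label{E3}
\|\partial^2_x\Phi\|_\infty\le C\big[\|F\|_\infty(\|\nabla Q\|_\ell^2+\|\nabla^2Q\|_\ell)+\|\partial_xF\|_\infty\|\nabla Q\|_\ell+\|\partial_x^2F\|_\infty\big].
\end{equation}
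\end{theorem}

\subsubsection{Averaging principle}
Put $\bar b(x)=\mu^xb(x)$. When $\sigma$ does not depend on the regime, the averaged equation is
\begin{equation}\label{avg}
d\bar X_t=\bar b(\bar X_t)\,dt+\sigma(\bar X_t)\,dW_t,\qquad\bar X_0=x.
\end{equation}

\begin{theorem}[\textbf{Strong convergence}]\label{thm:strong}
Assume A1--A3 and $\sigma(x,i)=\sigma(x)$. Then \eqref{avg} has a unique solution. For $T>0$ and $p\ge2$ there are $C_{p,T}$ and $k_p$ such that, for all $x$, $i_0$ and $\eps\in(0,1]$,
\[
\EE\sup_{0\le t\le T}|X^\eps_t-\bar X_t|^p\le C_{p,T}(1+|x|^{k_p})\,\eps^{p/2}.
\]
\end{theorem}

For general $\sigma$, put $\bar a(x)=\mu^x(\sigma\sigma^*)(x)$. The nondegeneracy in the next theorem is implied by condition A4 of \cite{SX}.

\begin{theorem}[\textbf{Weak convergence}]\label{thm:weak}
Assume A1--A3 and that every $\bar a(x)$ is positive definite. Then, as $\eps\to0$, $X^\eps$ converges in law in $C([0,T],\RR^n)$ to the unique solution of
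\begin{equation}\label{avg2}
d\bar X_t=\bar b(\bar X_t)\,dt+\bar a(\bar X_t)^{1/2}\,d\bar W_t,\qquad\bar X_0=x,
\end{equation}
where $\bar W$ is a Brownian motion in $\RR^n$.
\end{theorem}

\subsubsection{Central limit theorem}
Let $\sigma(x,i)=\sigma(x)$ and $Z^\eps=(X^\eps-\bar X)/\sqrt\eps$. Take $F=b-\bar b$ in \eqref{Phi} and set
\[
\Lambda(x)=\mu^x(F\otimes\Phi+\Phi\otimes F)(x).
\]
This matrix is nonnegative definite by \eqref{Gamma} below. With a Brownian motion $\tilde W$ in $\RR^n$ independent of $W$, let $Z$ solve
\begin{equation}\label{limit}
dZ_t=\nabla\bar b(\bar X_t)Z_t\,dt+[\nabla\sigma(\bar X_t)Z_t]\,dW_t+\Lambda(\bar X_t)^{1/2}\,d\tilde W_t,\qquad Z_0=0.
\end{equation}

\begin{theorem}[\textbf{Normal deviations}]\label{thm:clt}
Assume A1--A3, $\mathbf{H_2}$ and $\sigma(x,i)=\sigma(x)$.

{\rm(i)} As $\eps\to0$, $Z^\eps$ converges in law to $Z$ in $C([0,T],\RR^n)$.

{\rm(ii)} For $\phi\in C^3_p(\RR^n)$ there are $C_{\phi,T}$ and $m$ such that, for all $x$, $i_0$ and $\eps\in(0,1]$,
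\[
\sup_{0\le t\le T}|\EE\phi(Z^\eps_t)-\EE\phi(Z_t)|\le C_{\phi,T}(1+|x|^m)\sqrt\eps .
\]
\end{theorem}

Part (ii) is stated in \cite[Theorem 2.7]{SX} for coefficients in $C^3_p$ and $\phi\in C^4_p$. The exponents of $\eps$ in Theorems \ref{thm:strong} and \ref{thm:clt} cannot be improved \cite[Section 2.4]{SX}.

\subsection{An example}
The following chain shows that our assumptions allow infinite $\St$, and explains the convention on $C^k$.

\begin{example}\label{ex}
Let $\St=\{1,2,\dots\}$, with $c_j=1$ for even $j$ and $c_j=2$ for odd $j$. Let the only jump rates be $q_{j1}=c_j$ and $q_{1j}=2^{1-j}c_j$ for $j\ge2$. Then $\mu_j=2^{-j}$. Condition \eqref{erg} holds because two copies of the chain can be sent to $1$ by a common clock of rate one.

Let $n=1$ and choose smooth $\theta_k\ge0$ with maximum $1$ and support in $(\frac1{k+1},\frac1k)$. Put $F(x,1)=0$, $F(x,2k)=2^{2k}\theta_k(x)$ and $F(x,2k+1)=-2^{2k+1}\theta_k(x)$. Then $\mu F(x)=0$, each $F(\cdot,i)$ is smooth, and every $\|\partial_x^jF(x)\|_\infty$ is finite. The equations $c_j(\Phi(x,j)-\Phi(x,1))=F(x,j)$ and $\mu\Phi(x)=0$ give $\Phi(x,1)=-\frac12\sum_k\theta_k(x)$, which is discontinuous at $0$.
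\end{example}

\section{Poisson equation of a Markov chain}\label{sec:poisson}

By \eqref{erg}, the integral
\[
D(x):=\int_0^\infty\big(P^x_t-\Pi(x)\big)\,dt
\]
converges in $\MM$ and is bounded uniformly in $x$. Since $Q\Pi=\Pi Q=0$, integrating $\frac{d}{dt}P_t=QP_t=P_tQ$ gives
\begin{equation}\label{QD}
-QD=-DQ=\Id-\Pi .
\end{equation}
Define $A\in\MM$ by $(Af)(i)=f(1)$ for all $i\in\St$.

\begin{proposition}\label{prop:inverse}
Under A2, the matrix $A-Q(x)$ has an inverse $R(x)\in\MM$, bounded uniformly in $x$, and
\begin{equation}\label{poly}
\Pi=AR,\qquad D=R-AR^2 .
\end{equation}
If A3 also holds, then $\Pi$ and $D$ are Lipschitz.
\end{proposition}

\begin{proof}
The matrices $A$ and $\Pi$ map every bounded function to a constant and fix the constants, while $Q$ and $D$ annihilate the constants. Hence $A^2=\Pi A=A$, $\Pi^2=A\Pi=\Pi$ and $QA=DA=0$. Invariance of $\mu^x$ gives $\Pi D=0$. Put $R=\Pi+(\Id-A)D$, which is uniformly bounded. By \eqref{QD},
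\[
(A-Q)R=\Pi-QD=\Id,\qquad R(A-Q)=A+(\Id-A)(\Id-\Pi)=\Id .
\]
The same rules give $AR=\Pi$ and $(\Id-\Pi)R=D$, which is \eqref{poly}. The last assertion follows from \eqref{poly} and the resolvent identity
\begin{equation}\label{resolvent}
R(y)-R(x)=R(y)\big[Q(y)-Q(x)\big]R(x).\qedhere
\end{equation}
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:poisson}}]
Since $\Pi F=0$, we have $\Phi=DF$. The equation follows from \eqref{QD}, and the first bound from the boundedness of $D$.

If $Q$ is $C^1$, then \eqref{resolvent} shows that $R$ is continuous, and then that
\[
\partial_{x_k}R=R\,(\partial_{x_k}Q)\,R .
\]
Thus $R$ is $C^1$. If $Q$ is $C^2$, this formula can be differentiated once more. By \eqref{poly}, $\Pi$ and $D$ are as smooth as $R$, and in the respective cases
\[
\|\nabla D\|_\ell\le C\|\nabla Q\|_\ell,\qquad\|\nabla^2D\|_\ell\le C\big(\|\nabla Q\|_\ell^2+\|\nabla^2Q\|_\ell\big).
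\]
The product rule for $\Phi=DF$ now gives \eqref{E2} and \eqref{E3}. For infinite $\St$, the product rule and the continuity of the derivatives hold for each $i$ by dominated convergence. Indeed, the rows of $D$ and its derivatives are summable, while $F$ and its derivatives are locally bounded uniformly on $\St$.
\end{proof}

\section{Proofs of the averaging principle}\label{sec:avg}

From now on A1--A3 hold, $T$ is fixed, and $(X,\alpha)$ stands for $(X^\eps,\alpha^\eps)$. Let $(\cF_t)$ be the augmented filtration of $(W,N)$, and let $(\cG_t)$ be its enlargement by the whole path of $W$. By independence, $N$ remains a Poisson random measure for $(\cG_t)$. Integrals against $dW$ will always have $(\cF_t)$-adapted integrands.

Let $h_r(j)$, $j\in\St$, be $(\cG_t)$-predictable with $\EE\int_0^T\|Q(X_r)\|_\ell\|h_r\|_\infty\,dr<\infty$. Then
\begin{equation}\label{comp}
\cM^h_t:=\sum_{0<r\le t}\big[h_r(\alpha_r)-h_r(\alpha_{r-})\big]-\frac1\eps\int_0^t\big(Q(X_r)h_r\big)(\alpha_r)\,dr
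\end{equation}
is a $(\cG_t)$-martingale, being the integral of an integrable predictable function against $N(dr,dz)-dr\,dz$ \cite[Section II.3]{IW}.

For random variables $\xi$ and deterministic $\delta\ge0$, we write $\xi=O(\delta)$ if there is $m$ such that
\[
\|\xi\|_{L^p}\le C_{p,T}(1+|x|)^m\delta\qquad\text{for every }p\ge1,
\]
uniformly in $\eps$, $x$, $i_0$ and all time parameters in $[0,T]$. The inequalities of H\"older, Minkowski and Burkholder--Davis--Gundy (BDG) give
\[
O(\delta)O(\delta')=O(\delta\delta'),\quad\int_s^tO(\delta)\,dr=O\big(\delta(t-s)\big),\quad\int_s^tO(\delta)\,dW_r=O\big(\delta\sqrt{t-s}\big).
\]

\subsection{Moment and fluctuation estimates}\label{sec:fluct}

We record the usual Gronwall argument once.

\begin{lemma}\label{lem:gronwall}
Let $dU_t=\beta_t\,dt+\gamma_t\,dW_t$ be an $(\cF_t)$-adapted It\^o process with $U_0=O(\delta)$. Suppose that $\langle U_t,\beta_t\rangle$ and $\|\gamma_t\|^2$ are both at most $C|U_t|^2+\rho_t^2$, where $\rho_t=O(\delta)$. Then $\sup_{t\le T}|U_t|=O(\delta)$.
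\end{lemma}

\begin{proof}
By It\^o's formula,
\[
|U_t|^2\le|U_0|^2+C\int_0^t(|U_r|^2+\rho_r^2)\,dr+2\int_0^t\langle U_r,\gamma_r\,dW_r\rangle .
\]
Let $p\ge4$, let $\tau$ be the exit time of $U$ from a ball, and put $v(t)=\EE\sup_{r\le t\wedge\tau}|U_r|^p$. Raising the inequality to the power $p/2$ and using the BDG and H\"older inequalities, we get
\[
v(t)\le C_{p,T}\Big(\EE|U_0|^p+\int_0^t\big(v(r)+\EE|\rho_r|^p\big)\,dr\Big).
\]
Apply Gronwall's lemma and let the radius of the ball tend to infinity.
\end{proof}

By A1, both $\langle y,b(y,i)\rangle$ and $\|\sigma(y,i)\|^2$ are at most $C(1+|y|^2)$. The lemma and \eqref{system} therefore give
\begin{equation}\label{moments}
\sup_{t\le T}|X_t|=O(1),\qquad X_t-X_s=O\big(|t-s|^{1/2}\big).
\end{equation}

Call a $(\cG_t)$-progressive process $g$ \emph{slow} on an interval if, on that interval,
\[
\|g_r\|=O(1),\qquad\|g_r-g_{r'}\|=O(\sqrt\eps)\quad\text{whenever }|r-r'|\le\eps .
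\]
Its values may be vectors, matrices or bounded functions on $\St$. Products of slow processes are slow. By \eqref{moments}, $f(X)$ is slow for every $f\in\Lip$.

\begin{proposition}\label{prop:fluct}
Let $g$ be slow on $[s,t]\subset[0,T]$, with values in the bounded functions on $\St$. Then
\[
\sup_{s\le v\le t}\Big|\int_s^v\big[g_r(\alpha_r)-\mu^{X_r}g_r\big]\,dr\Big|=O\big(\sqrt{\eps(t-s)}\big).
\]
\end{proposition}

\begin{proof}
The left side is $O(t-s)$, so we may assume $t-s\ge\eps$. The process $\Psi_r=D(X_r)g_r$ is slow by Proposition \ref{prop:inverse}. By \eqref{QD}, the integrand equals $-(Q(X_r)\Psi_r)(\alpha_r)$.

Divide $[s,t]$ into $K=\lceil(t-s)/\eps\rceil$ equal intervals with endpoints $t_0<\dots<t_K$. Put $h_r=\Psi_{t_k}$ for $r\in(t_k,t_{k+1}]$, and $h_r=0$ outside $(s,t]$. With $j_k=\alpha_{t_k\wedge v}$, formula \eqref{comp} shows that the integral up to $v$ equals
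\begin{equation}\label{three}
\eps\cM^h_v+\int_s^v\big(Q(X_r)(h_r-\Psi_r)\big)(\alpha_r)\,dr-\eps\sum_{k=0}^{K-1}\big[\Psi_{t_k}(j_{k+1})-\Psi_{t_k}(j_k)\big].
\end{equation}
We bound the supremum over $v$ of each term.

The increment of $\eps\cM^h$ over $(t_k,t_{k+1}]$ is
\[
d_k=\eps\big[\Psi_{t_k}(\alpha_{t_{k+1}})-\Psi_{t_k}(\alpha_{t_k})\big]-\int_{t_k}^{t_{k+1}}\big(Q(X_r)\Psi_{t_k}\big)(\alpha_r)\,dr=O(\eps).
\]
Martingale differences satisfy $\|\sum_kd_k\|_{L^p}\le C_p(\sum_k\|d_k\|_{L^p}^2)^{1/2}$ for $p\ge2$, by Burkholder's inequality \cite{Bu}. With Doob's inequality, the first term is $O(\eps\sqrt K)$.

The second term is $O((t-s)\sqrt\eps)$, because $\|h_r-\Psi_r\|_\infty=O(\sqrt\eps)$.

By summation by parts, the third term is at most
\[
\eps\Big(\|\Psi_s\|_\infty+\|\Psi_t\|_\infty+\sum_{k=0}^{K-1}\|\Psi_{t_{k+1}}-\Psi_{t_k}\|_\infty\Big)=O(\eps+K\eps^{3/2})
\]
in absolute value. Since $\eps\le t-s\le T$ and $K\le2(t-s)/\eps$, all three bounds are $O(\sqrt{\eps(t-s)})$.
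\end{proof}

\subsection{Strong convergence of $X^\eps$}\label{sec:strong}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:strong}}]
\textbf{Step 1:} \emph{The averaged drift is monotone.}
Apply \eqref{mono} to the points $z+\eta e$ and $z$, where $|e|=1$. Dividing by $\eta$ and letting $\eta\downarrow0$ gives $|b(z,i)-b(z,1)|\le C$ for all $z$ and $i$. Now write
\[
\bar b(y)-\bar b(z)=\mu^y\big[b(y)-b(z)\big]+(\mu^y-\mu^z)\big[b(z)-b(z,1)\big].
\]
The last term has norm at most $C|y-z|$, because $\Pi$ is Lipschitz. Hence $\bar b\in\Lip$, and \eqref{mono} with $i=j$ gives
\begin{equation}\label{barmono}
\langle\bar b(y)-\bar b(z),y-z\rangle\le C|y-z|^2 .
\end{equation}
So \eqref{avg} has a unique local solution. By Lemma \ref{lem:gronwall} it is global, and $\bar X_t=O(1)$.

\textbf{Step 2:} \emph{Comparison.}
Let $I_t=\int_0^t[b(X_r,\alpha_r)-\bar b(X_r)]\,dr$. Proposition \ref{prop:fluct} with $g_r=b(X_r)$ gives $\sup_{t\le T}|I_t|=O(\sqrt\eps)$. The process $U=X-I-\bar X$ starts at $0$ and has coefficients
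\[
\beta=\bar b(X)-\bar b(\bar X),\qquad\gamma=\sigma(X)-\sigma(\bar X).
\]
By \eqref{barmono} at the points $X-I$ and $\bar X$, and since $\sigma$ is Lipschitz,
\[
\langle U,\beta\rangle\le C|U|^2+|U|\,|\bar b(X)-\bar b(X-I)|,\qquad\|\gamma\|\le C|U|+C|I| .
\]
Here $\bar b(X_t)-\bar b(X_t-I_t)=O(\sqrt\eps)$ because $\bar b\in\Lip$. Lemma \ref{lem:gronwall} gives $\sup_{t\le T}|U_t|=O(\sqrt\eps)$. As $X-\bar X=U+I$, the theorem follows.
\end{proof}

\subsection{Weak convergence of $X^\eps$}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:weak}}]
The matrix $\bar a$ belongs to $\Lip$ and is positive definite, so $\bar a^{1/2}$ is locally Lipschitz. It also has linear growth. As in Step 1 above, \eqref{avg2} has a unique global solution. Its martingale problem is therefore well posed \cite[Chapter IV]{IW}.

By \eqref{moments} and Kolmogorov's criterion, the laws of $X^\eps$ are tight. For $\phi\in C_c^\infty(\RR^n)$, the function $f=\langle b,\nabla\phi\rangle+\frac12\Tr(\sigma\sigma^*\nabla^2\phi)$ belongs to $\Lip$. Moreover $\mu^yf(y)=\bar{\mathcal L}\phi(y)$, where $\bar{\mathcal L}$ is the generator of \eqref{avg2}. Let $s\le t$ and let $\psi$ be a bounded continuous function of the path on $[0,s]$. It\^o's formula and Proposition \ref{prop:fluct} with $g_r=f(X_r)$ give
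\[
\EE\Big[\Big(\phi(X_t)-\phi(X_s)-\int_s^t\bar{\mathcal L}\phi(X_r)\,dr\Big)\psi(X)\Big]=O(\sqrt\eps).
\]
The expression under the expectation is a bounded continuous function of the path. Hence every limit point solves the martingale problem of \eqref{avg2}.
\end{proof}

\section{Proof of the central limit theorem}\label{sec:clt}

Assume the hypotheses of Theorem \ref{thm:clt}. By Section \ref{sec:poisson}, the functions $\bar b=\Pi b$, $F$ and $\Phi$ are of class $C^2_p$. Define
\[
\Gamma(y,i)=\sum_{j\ne i}q_{ij}(y)\big[\Phi(y,j)-\Phi(y,i)\big]^{\otimes2}.
\]
Expanding the square and using $-Q\Phi=F$ and $\mu^yQ(y)=0$, we get
\begin{equation}\label{Gamma}
\Gamma=Q(\Phi\otimes\Phi)+F\otimes\Phi+\Phi\otimes F,\qquad\mu^y\Gamma(y)=\Lambda(y).
\end{equation}
In particular $\Lambda$ is nonnegative definite, and $\Gamma,\Lambda\in\Lip$.

\subsection{An auxiliary process}
By \eqref{barmono} and A1,
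\begin{equation}\label{lin}
\langle v,\nabla\bar b(y)v\rangle\le C|v|^2,\qquad\|\nabla\sigma(y)v\|\le C|v|,\qquad y,v\in\RR^n .
\end{equation}
Let $J_t$ be the fundamental matrix of $dY_t=\nabla\bar b(\bar X_t)Y_t\,dt+[\nabla\sigma(\bar X_t)Y_t]\,dW_t$, with $J_0=\Id$. For a linear equation driven by continuous semimartingales, this matrix exists and is invertible at all times \cite[Chapter V]{Pr}. For $r\le t$ put $J_{r,t}=J_tJ_r^{-1}$. It is a function of $W$, hence $\cG_0$-measurable.

Lemma \ref{lem:gronwall}, started at time $r$, and \eqref{lin} give $J_{r,t}=O(1)$. The equation then gives $J_{r,r'}-\Id=O(\sqrt{r'-r})$. Since $J_{r,t}-J_{r',t}=J_{r',t}(J_{r,r'}-\Id)$ for $r\le r'\le t$, the process $r\mapsto J_{r,t}$ is slow on $[0,t]$.

With $I_t=\int_0^tF(X_r,\alpha_r)\,dr$ as before, define
\[
V_t=\sum_{0<r\le t}\big[\Phi(X_r,\alpha_r)-\Phi(X_r,\alpha_{r-})\big],\qquad M_t=\frac{I_t}{\sqrt\eps}+\sqrt\eps\,V_t,\qquad\zeta_t=\int_0^tJ_{r,t}\,dM_r .
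\]
The process $M$ has finite variation, so the last integral is defined path by path.

\begin{proposition}\label{prop:aux}
We have $Z^\eps_t-Z^\eps_s=O(|t-s|^{1/2})$ and $\zeta_t=Z^\eps_t+O(\sqrt\eps)$. In particular, $\zeta$ is slow.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:strong}, $Z^\eps_t=O(1)$. Taylor's formula therefore gives
\[
dZ^\eps_t=\frac{dI_t}{\sqrt\eps}+\big[\nabla\bar b(\bar X_t)Z^\eps_t+O(\sqrt\eps)\big]dt+\big[\nabla\sigma(\bar X_t)Z^\eps_t+O(\sqrt\eps)\big]dW_t .
\]
The first claim follows, since $I_t-I_s=O(\sqrt{\eps|t-s|})$ by Proposition \ref{prop:fluct}.

It\^o's formula between the jumps of $\alpha$ shows that
\[
V_t=\Phi(X_t,\alpha_t)-\Phi(x,i_0)-\int_0^tO(1)\,dr-\int_0^tO(1)\,dW_r=O(1).
\]
The product rule applied to $\zeta_t=J_t\int_0^tJ_r^{-1}dM_r$ gives
\[
d\zeta_t=dM_t+\nabla\bar b(\bar X_t)\zeta_t\,dt+[\nabla\sigma(\bar X_t)\zeta_t]\,dW_t .
\]
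Thus $U=Z^\eps-\zeta+\sqrt\eps\,V$ is an It\^o process starting at $0$, with coefficients $\nabla\bar b(\bar X)U+O(\sqrt\eps)$ and $\nabla\sigma(\bar X)U+O(\sqrt\eps)$. By \eqref{lin} and Lemma \ref{lem:gronwall}, $U_t=O(\sqrt\eps)$.
\end{proof}

\subsection{Comparison with the conditional Gaussian law}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:clt}}]
Let $0=t_0<t_1<\dots<t_L\le T$ and $\phi\in C^3_p(\RR^{nL})$. We show that, uniformly in these times,
\begin{equation}\label{fdd}
\EE\phi(Z^\eps_{t_1},\dots,Z^\eps_{t_L})-\EE\phi(Z_{t_1},\dots,Z_{t_L})=O(\sqrt\eps).
\end{equation}
The case $L=1$ is (ii). Part (i) follows too, since the laws of $Z^\eps$ are tight by Proposition \ref{prop:aux} and Kolmogorov's criterion. By the same proposition, it suffices to prove \eqref{fdd} with $\zeta$ in place of $Z^\eps$.

\textbf{Step 1:} \emph{Interpolation.}
Let $H_r$ be the $nL\times n$ matrix whose $l$th block is $J_{r,t_l}$ for $r\le t_l$ and $0$ afterwards. Put
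\[
S_r=\int_0^rH_s\,dM_s,\qquad\Sigma_r=\int_r^TH_s\Lambda(\bar X_s)H_s^*\,ds,\qquad u(r,\cdot)=\phi*\mathcal N(0,\Sigma_r),
\]
where $\mathcal N(0,\Sigma)$ is the centered, possibly degenerate, Gaussian law. The random function $u$ is $\cG_0$-measurable.

The $l$th block of $S_r$ is $J_{r\wedge t_l,t_l}\zeta_{r\wedge t_l}$. Hence $S$ is slow, and $u(T,S_T)=\phi(\zeta_{t_1},\dots,\zeta_{t_L})$. On the other hand, \eqref{limit} is solved by $Z_t=J_t\int_0^tJ_r^{-1}\Lambda(\bar X_r)^{1/2}d\tilde W_r$. Given $W$, the vector $(Z_{t_1},\dots,Z_{t_L})$ therefore has law $\mathcal N(0,\Sigma_0)$. So we must show that $\EE u(T,S_T)-\EE u(0,0)=O(\sqrt\eps)$.

Put $w(z)=C(1+|z|+\Tr\,\Sigma_0)^m$ with $C,m$ large. Differentiating under the convolution gives $\|\nabla^ju(r,z)\|\le w(z)$ for $0\le j\le3$. For $r\le r'$ we have $u(r,\cdot)=u(r',\cdot)*\mathcal N(0,\Sigma_r-\Sigma_{r'})$. Taylor's formula then gives
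\[
\|\nabla^2u(r,z)-\nabla^2u(r',z)\|\le w(z)\big[\Tr(\Sigma_r-\Sigma_{r'})\big]^{1/2}
\]
and, for $r\notin\{t_1,\dots,t_L\}$,
\begin{equation}\label{heat}
\partial_ru(r,z)=-\tfrac12\Tr\big[H_r^*\,\nabla^2u(r,z)\,H_r\,\Lambda(\bar X_r)\big].
\end{equation}
Since $\Tr(\Sigma_r-\Sigma_{r'})=O(r'-r)$ and $S$ is slow, the process
\[
B_r=H_r^*\,\nabla^2u(r,S_r)\,H_r
\]
is slow on each $[t_{l-1},t_l]$, if we use the right limit of $H$ at the left endpoint. It vanishes after $t_L$.

\textbf{Step 2:} \emph{Expansion.}
Between the jumps of $\alpha$, the process $S$ has derivative $\eps^{-1/2}H_rF(X_r,\alpha_r)$. If $\alpha$ jumps to $j$ at time $r$, then $u(r,S_r)$ takes the value
\[
h_r(j)=u\big(r,\ S_{r-}+\sqrt\eps\,H_r[\Phi(X_r,j)-\Phi(X_r,\alpha_{r-})]\big).
\]
This $h$ is $(\cG_t)$-predictable, $\|h_r\|_\infty=O(1)$, and $h_r(\alpha_{r-})=u(r,S_{r-})$. The ordinary chain rule and \eqref{comp} give
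\[
\EE u(T,S_T)-\EE u(0,0)=\EE\int_0^T\Big[\partial_ru+\frac1{\sqrt\eps}\langle\nabla u,H_rF\rangle+\frac1\eps\big(Q(X_r)h_r\big)(\alpha_r)\Big]dr,
\]
with the derivatives of $u$ evaluated at $(r,S_r)$ and $F$ at $(X_r,\alpha_r)$. Expand $h_r(j)$ to second order and use $-Q\Phi=F$. At times $r$ without a jump,
\[
\frac1\eps\big(Q(X_r)h_r\big)(\alpha_r)=-\frac1{\sqrt\eps}\langle\nabla u,H_rF\rangle+\tfrac12\Tr\big[B_r\Gamma(X_r,\alpha_r)\big]+O(\sqrt\eps).
\]
The terms of order $\eps^{-1/2}$ cancel. Also $\Lambda(\bar X_r)=\Lambda(X_r)+O(\sqrt\eps)$ by Theorem \ref{thm:strong}. With \eqref{heat}, this leaves
\[
\EE u(T,S_T)-\EE u(0,0)=\frac12\,\EE\int_0^{t_L}\Tr\Big[B_r\big(\Gamma(X_r,\alpha_r)-\Lambda(X_r)\big)\Big]dr+O(\sqrt\eps).
\]
By \eqref{Gamma}, the integrand is $g_r(\alpha_r)-\mu^{X_r}g_r$ for $g_r(i)=\Tr[B_r\Gamma(X_r,i)]$. This process is slow on each $[t_{l-1},t_l]$, so the integral is $O(\sqrt\eps)$ by Proposition \ref{prop:fluct}. This proves \eqref{fdd}.
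\end{proof}

\end{document}
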